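\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{real}{Real Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Ends of complex affine manifolds]{No Free Product is the Fundamental
Group of a Compact Complex Affine Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex affine manifold whose fundamental group has more than one
end is shown to be a Hopf manifold. Hence, in every dimension, a connected sum
of two non-simply connected closed manifolds has no complex affine structure.
\end{abstract}

\maketitle
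\tableofcontents

\section{Introduction}

An \emph{affine structure} on a manifold is an atlas of charts into $\R^n$
whose coordinate changes are locally affine. It is a \emph{complex affine
structure} if $\R^n=\C^{n/2}$ and the coordinate changes are also holomorphic.
The compact complex affine curves are the elliptic curves. The compact complex
affine surfaces were listed by Inoue, Kobayashi and Ochiai~\cite{IKO}, and the
structures on them by Klingler~\cite{Kl}. In higher dimensions there is no
classification, and little is known about which fundamental groups occur.

A first topological question is whether a closed affine manifold can be a
nontrivial connected sum. Goldman asked this in dimension three (see
\cite{Ch3}), and Wu~\cite{Wu} asked it in general. One reason for the interest
is that Smillie's manifolds with flat tangent bundle and nonzero Euler
characteristic~\cite{Sm1} are built from connected sums. The published answers
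restrict the summands, the developing map or the dimension.
Smillie~\cite{Sm2} excluded sums of manifolds with finite fundamental groups.
Wu excluded sums along a sphere on which the developing map is injective. In
dimension three, Choi proved primeness when there is a parallel volume
form~\cite{Ch2}, and more generally in the absence of certain solid tori and
solid Klein bottles, the toral $\pi$-submanifolds~\cite{Ch3}.

Let $M$ be a closed connected affine manifold modelled on $V=\R^n$. Let $X$ be
its universal cover or its holonomy cover, with deck group $\Gamma$. Thus
$\Gamma$ is the fundamental group or the holonomy group. The structure gives a
local diffeomorphism, the \emph{developing map}, and a \emph{holonomy}
homomorphism,
\[
\dev\colon X\to V,\qquad \hol\colon\Gamma\to\mathrm{Aff}(V),\qquad
\dev(\gamma x)=\hol(\gamma)\dev(x).
\]
We call $M$ a \emph{Hopf manifold} if the developing map takes the universal
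cover diffeomorphically onto the complement of a point. A \emph{contraction}
is an affine map whose linear part has all eigenvalues of modulus less
than~$1$.

\begin{main}
Let $M$ be a compact connected complex affine manifold of complex dimension at
least $2$. If the fundamental group or the holonomy group of $M$ has more than
one end, then $M$ is a Hopf manifold.
\end{main}

\begin{cor}
Neither group is a nontrivial free product. In particular, if the closed
manifolds $M_1$ and $M_2$ are not simply connected, then $M_1\#M_2$ has no
complex affine structure.
\end{cor}

For surfaces, the statement about fundamental groups can be read from the
classification. In complex dimension three and above it appears to be new.
Gromov~\cite{Gr} proved that K\"ahler groups are not free products, but
complex affine manifolds are seldom K\"ahler, and the proof here uses no
analysis. The complex structure enters only in the last line, and what comes
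before it is a theorem on real affine manifolds. Write $L(\gamma)$ for the
linear part of $\hol(\gamma)$, and $\sigma_1(\gamma)\ge\sigma_2(\gamma)\ge\cdots$
for its singular values.

\begin{real}
Let $M$ be a closed connected affine manifold of dimension $n\ge3$ which is
not a Hopf manifold. Suppose $\Gamma$ has more than one end.
\begin{enumerate}
\item Some $g\in\Gamma$ has a contraction as its holonomy and preserves a
subset of $X$ that develops homeomorphically onto $\{z\le0\}\setminus\{0\}$.
Here the origin is the fixed point of $\hol(g)$, and $z$ is a nonzero linear
functional.
\item If $n\ge4$, there are $\gamma_k\in\Gamma$ with
$\sigma_1(\gamma_k)\to\infty$ and $\sigma_2(\gamma_k)\to0$.
\end{enumerate}
\end{real}

Part (1) carries to all dimensions the obstruction that Choi~\cite{Ch3}
isolated in dimension three. He asked whether that obstruction ever occurs.
The principal new step is part (2), which shows that in the complex case it
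does not arise for groups with more than one end.

To exclude $\Z_2*\Z_2$ we use an idea from the proof by Cooper and
Goldman~\cite{CG} that
$\R P^3\#\R P^3$ has no real projective structure: the developing map makes
the ends of the cover look different, while the deck group is obliged to move
them. Our proof also resembles theirs in reducing to a cyclic group and then
studying the leaves of a foliation pulled back from the model space.

The idea is easiest to see when $\dev$ is injective. The ends of $X$ then
correspond to the components of the complement of $\dev(X)$ in the sphere
$V\cup\{\infty\}$. One component contains $\infty$, and no affine map can move
it. A group with infinitely many ends fixes none of them, so $\Gamma$ has at
most two ends, and it cannot exchange them. For a general developing map no
end is singled out in this way, and the first task is to produce one.

Two parts of Wu's question are not settled here. We say nothing about simply
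connected summands. For real affine structures we obtain the restrictions
above, but we do not decide whether they can be met.

\section{The Fried--Carri\`ere principle}

When a sequence leaves every compact subset of $X$, deck transformations bring
it back, and a small region near the sequence may then be magnified into a
large one. Fried~\cite{Fr} used this to find half-spaces in the covers of
similarity manifolds. Carri\`ere~\cite{Ca} adapted it to affine manifolds by
following the shapes of ellipsoids. Choi~\cite{Ch1} built from it a theory of
\emph{crescents}, and it also underlies~\cite{Wu}. This section proves the
version we need. Lemma~\ref{limit} and the finiteness in
Corollary~\ref{finite} are variants of arguments in those papers.

From now on $n\ge3$, and $V$ has its Euclidean inner product. We write
$\gamma v$ for $\hol(\gamma)v$. A sequence of points or subsets of $X$
\emph{escapes} if it eventually misses each compact set.

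The ends of $\Gamma$ are those of $X$; see~\cite{SW}. Adding them to $X$ gives
a compact, metrizable, connected and locally connected space $\overline X$ on
which $\Gamma$ acts. The set of ends is totally disconnected. A decreasing
escaping sequence of nonempty connected sets converges to an end. If a
sequence converges to an end, so does any sequence at bounded distance from it
in an invariant Riemannian metric.

A \emph{lift} of $A\subset V$ is a continuous map $s\colon A\to X$ with
$\dev\circ s=\mathrm{id}$. We use the same word for its image. The following
hold because $\dev$ is a local homeomorphism and $X$ is Hausdorff.
\begin{itemize}
\item[(L1)] Two lifts of a connected set that agree at one point are equal.
So if lifts of convex sets $A,A'$ meet, they agree on $A\cap A'$.
\item[(L2)] A lift of a compact set extends to a neighbourhood of that set.
\item[(L3)] Let $s$ be a lift of $A$, and suppose arbitrarily small balls
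about $v\in\overline A$ have connected intersection with $A$. If $s(v_k)$
converges for some $v_k\to v$, then near $v$ the lift $s$ agrees with a local
inverse of $\dev$.
\end{itemize}

Fix a $\Gamma$-invariant Riemannian metric on $X$. Scale it so that the
exponential map of the affine structure is defined on the closed unit ball of
each tangent space. Let $E(y)$ be the image of the unit ball at $y$. It is a
lift of $\dev(y)+\Delta(y)$, where $\Delta(y)$ is an ellipsoid centred at $0$,
and
\[
E(\gamma y)=\gamma E(y),\qquad \Delta(\gamma y)=L(\gamma)\Delta(y).
\]
The sets $E(y)$ have bounded Riemannian diameter, so $E(y_k)$ escapes if $y_k$
does. If $y_k=\gamma_kx_k$ with $x_k$ in a fixed compact set, then the
semi-axes of $\Delta(y_k)$ equal the numbers $\sigma_i(\gamma_k)$ up to
bounded factors.

A \emph{half-space in $X$} is a lift of an open half-space of $V$. A
\emph{half-hyperplane in $X$} is a lift of an open half of an affine
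hyperplane. Let $H$ be either of these, and let $b$ be a point on the relative
boundary of $\dev(H)$. The sets $\{x\in H:|\dev x-b|>R\}$ are connected and
escape as $R\to\infty$. Their limit is \emph{the end of $H$}. Every ray in $H$
converges to it, and $\gamma$ takes the end of $H$ to the end of $\gamma H$.

\begin{lemma}\label{meet}
Two half-spaces in $X$ that meet have the same end. If $n\ge4$, the same is
true of half-hyperplanes.
\end{lemma}
\begin{proof}
By (L1) they agree over the intersection of their images. This is a nonempty
subset of an affine space of dimension at least $2$, defined by two linear
inequalities. So it contains a ray.
\end{proof}

\begin{lemma}\label{limit}
Suppose $c_k\to c$ in $X$, the unit vectors $\nu_k$ converge to $\nu$, and
$r_k\to\infty$. Let $A_k$ be a lift through $c_k$ of the half-ball
\[
\{v:\ |v-\dev c_k|<r_k,\ \langle v-\dev c_k,\nu_k\rangle\ge0\}.
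\]
Then $P=\{v:\langle v-\dev c,\nu\rangle>0\}$ has a lift $H$ with $c$ in its
closure, and each point of $H$ lies in $A_k$ for all large $k$.
\end{lemma}
\begin{proof}
Let $B$ be a lifted ball centred at $c$, and choose $a\in B$ over a point of
$P$. For large $k$ we have $c_k\in B$ and $\dev a\in\dev A_k$, so $a\in A_k$
by (L1). A compact convex subset of $P$ containing $\dev a$ lies in $\dev A_k$
for large $k$. It therefore has a lift through $a$, contained in these $A_k$.
By (L1) these lifts fit together to form $H$, and $H$ agrees with $B$ over
$P\cap\dev B$.
\end{proof}

For an end $e$, let $\Gamma_e$ be its stabilizer. Let $\Omega(e)$ be the
closure in $X$ of the union of all half-spaces with end $e$.

\begin{corollary}\label{finite}
\begin{enumerate}
\item A sequence of half-spaces in $X$ that all meet one compact set has a
subsequence with a common point. Hence the half-spaces meeting a given compact
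set have only finitely many different ends.
\item Each point of $\Omega(e)$ is in the closure of a half-space with
end~$e$.
\item $\Gamma_e$ acts cocompactly on $\Omega(e)$.
\end{enumerate}
\end{corollary}
\begin{proof}
A half-space containing $c_k$ contains lifted half-balls centred at $c_k$ of
every radius. So (1) and (2) follow from Lemmas~\ref{limit} and~\ref{meet}.

For (3), choose a compact set $K$ such that the translates of its interior
cover $X$. If $x\in\Omega(e)$ and $\gamma x$ is interior to $K$, then a
half-space with end $\gamma e$ meets $K$. By (1), $\gamma e$ belongs to a
fixed finite set $\{\gamma_1e,\dots,\gamma_je\}$. So some
$\gamma_i^{-1}\gamma\in\Gamma_e$ moves $x$ into $\gamma_i^{-1}K$.
\end{proof}

\section{An example with two ends}\label{example}

Write $V=\R^{n-1}\times\R$ and let $g(u,t)=(u/4,t/2)$. The quotient of
$V\setminus\{0\}$ by $\langle g\rangle$ is a Hopf manifold. Its cover has one
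end at the origin and one at infinity. Every half-space in the cover has its
end at infinity, although the closure of $\{t<0\}$ reaches the other end too.

In any Hopf manifold the holonomy fixes the missing point, so it fixes both
ends. A nontrivial free product has infinitely many ends unless it is
$\Z_2*\Z_2$, which has two ends and exchanges them. Thus the Corollary follows
from the Main Theorem and van Kampen's theorem.

The set $T=\{t\le0\}\setminus\{0\}$ covers half of the example. Suppose we
know only that $T$ lifts to some $X$, equivariantly. Then an invariant
neighbourhood of $T$ lifts, and one might hope to continue by tilting the
half-space. But the neighbourhood could be the complement of the invariant set
\[
I=\{(u,t):\ t\ge0,\ |u|\le t^2\},
\]
and every open half-space disjoint from $I$ lies in $T$. So half-spaces give
nothing more.

On the other hand, $I$ meets each horizontal hyperplane in a compact set, so
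its complement is a union of half-hyperplanes. We shall use these instead.
This is where $n\ge4$ is needed. In $\R^3$ two half-planes can meet in a
bounded segment, and the proof of Lemma~\ref{meet} fails.

\section{Proof of Main Theorem}

Assume $X$ has more than one end. Choose a compact connected set $Q\subset X$
and a locally constant function
$\varphi\colon\overline X\setminus Q\to\{0,1\}$ that takes both values on the
set of ends.

\medskip\noindent
\emph{Outline proof.} We try to extend $\varphi$ inwards across shrinking
spheres, as in the proof of the Hartogs extension theorem. Magnifying the
place where this fails gives half-spaces with a common end $e$ that come
arbitrarily close to another end. The stabilizer of $e$ is then virtually
generated by a contraction, and $M$ contains half of a Hopf manifold. Next we
pull back the foliation of $V$ by hyperplanes parallel to the boundary of that
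half. The outer parts of the leaves sweep out a set of finite volume. If every
leaf can be filled in, then $M$ is a Hopf manifold. If not, the finite volume
forces some ellipsoids $\Delta(y)$ to be long in exactly one real direction,
which is impossible in the complex case.\qed

\medskip
Put $\rho=|\dev|$, and let $X_t=\{\rho>t\}$ for $t\ge0$. Since $\rho$ has no
local maximum, no component of $X_t$ is relatively compact in $X$.

\begin{lemma}\label{sweep}
There are $t_0\ge0$ and a locally constant $\psi\colon X_{t_0}\to\{0,1\}$ such
that
\[
D=\{x\in X_{t_0}\setminus Q:\ \psi(x)\ne\varphi(x)\}
\]
is not relatively compact, but $D\cap X_t$ is relatively compact for every
$t>t_0$.
\end{lemma}
\begin{proof}
Call $t\ge0$ \emph{good} if some locally constant function $X_t\to\{0,1\}$
agrees with $\varphi$ outside a compact subset of $X$. Such a function is
unique, because two of them differ on a relatively compact union of components
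of $X_t$. Every $t\ge\max_Q\rho$ is good, and so is every number larger than a
good one. Let $t_0$ be the infimum of the good numbers. The functions for
$t>t_0$ fit together to give $\psi$, and each $D\cap X_t$ is relatively
compact.

Suppose $D$ is relatively compact. Choose a compact $K$ whose interior
$K^\circ$ contains $Q\cup\overline D$. A small ball about a point with
$\rho=t_0$ has connected intersection with $X_{t_0}$. So $\psi$ extends
continuously to $\{\rho\ge t_0\}$, and it agrees there with $\varphi$ outside
$K^\circ$. Together, $\psi$ and $\varphi$ define a continuous function from
the closed set $\{\rho\ge t_0\}\cup(X\setminus K^\circ)$ to $\{0,1\}$. Extend
it to a locally constant function on an open neighbourhood. The complement of
this neighbourhood is a compact subset of $\{\rho<t_0\}$.

If $t_0>0$, it follows that some $t<t_0$ is good. If $t_0=0$, the function is
defined on all of $X$ and is therefore constant, so $\varphi$ is constant on
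the ends. Both are contradictions.
\end{proof}

Notice that a connected subset of $X_{t_0}\setminus Q$ that meets $D$ is
contained in $D$.

\begin{lemma}\label{magnify}
There are a half-space $H\subset X$, a point $a\in H$ and $\gamma_k\in\Gamma$
such that $\gamma_ka\in D$ and $\|L(\gamma_k)\|\to0$.
\end{lemma}
\begin{proof}
Choose an escaping sequence $y_k\in D$, and put
\[
v_k=\dev y_k,\qquad \Pi_k=\{v:\langle v-v_k,v_k\rangle\ge0\}.
\]
For $v\in\Pi_k$ we have
\begin{equation}\label{pyth}
|v|^2\ge|v_k|^2+|v-v_k|^2,\qquad |v_k|>t_0.
\end{equation}

For large $k$ the set $E(y_k)$ misses $Q$, so its half over $\Pi_k$ lies in
$D$. These halves escape. Hence, for each $t>t_0$, they eventually miss $X_t$.
By \eqref{pyth} and the symmetry of $\Delta(y_k)$, the diameter of
$\Delta(y_k)$ tends to $0$.

Choose $r>0$ so that every point of $Q$ is the centre of a lifted ball of
radius $r$, and so that the union of these balls is relatively compact. For
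large $k$ this union misses $y_k$. Take a segment in $\Pi_k$ of length less
than $r$ starting at $v_k$, and begin lifting it at $y_k$. The lift cannot
reach $Q$, by the choice of $r$. So it stays in the relatively compact set
$D\cap\{\rho\ge|v_k|\}$, and therefore the whole segment lifts. Thus the
exponential map at $y_k$ gives a lift $A_k\subset D$ of the half-ball of
radius $r$ about $v_k$ in $\Pi_k$.

After passing to a subsequence, write $y_k=\gamma_kx_k$ with $x_k$ convergent.
Then $\|L(\gamma_k)\|\to0$, because $\Delta(y_k)$ shrinks. The set
$\gamma_k^{-1}A_k$ contains a lifted half-ball centred at $x_k$ of radius
$r/\|L(\gamma_k)\|$. Along a further subsequence, Lemma~\ref{limit} gives a
half-space $H$. Any $a\in H$ satisfies $\gamma_ka\in A_k$ for large $k$.
\end{proof}

\begin{lemma}\label{twoends}
There are ends $e,e'$ with $\varphi(e)\ne\varphi(e')$, where $e$ is the end of
a half-space, and there are $\delta_k\in\Gamma_e$ such that
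$\|L(\delta_k)\|\to0$ and $\delta_kQ\to e'$.
\end{lemma}
\begin{proof}
Let $w_k=\gamma_ka$, and let $e_k$ be the end of $\gamma_kH$. The sequence
$w_k$ escapes, since $\|L(\gamma_k)\|\to0$.

Any two closed linear half-spaces share a nonzero vector. So $\gamma_kH$
contains a ray from $w_k$ on which $\rho\ge\rho(w_k)$. The function $\psi$ is
constant on this ray, and the ray eventually leaves $Q\cup D$. Therefore
\[
\varphi(e_k)=\psi(w_k)\ne\varphi(w_k).
\]
Since $\gamma_kH$ is connected, it must meet $Q$. By Corollary~\ref{finite} we
may pass to a subsequence on which $e_k=e$ is constant and $w_k$ converges to
an end $e'$. Then $\varphi(e')\ne\varphi(e)$. Take
$\delta_k=\gamma_k\gamma_1^{-1}$.
\end{proof}

Let $A$ be the component of $\overline X\setminus Q$ that contains $e$. Apart
from the assertion about holonomy, the next lemma is a standard fact about
ends. We include a proof.

\begin{lemma}\label{cyclic}
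There is $g\in\Gamma_e$ such that $\hol(g)$ is a contraction,
$\langle g\rangle$ has finite index in $\Gamma_e$, and for each $x\in X$ the
point $g^mx$ lies outside $A\cup Q$ for all large $m$.
\end{lemma}
\begin{proof}
Take $g=\delta_k$, with $k$ so large that $\|L(g)\|<1$ and $gQ$ misses
$A\cup Q$. The set $A\cup Q$ is compact and connected, misses $gQ$, and
contains $e=ge$. Hence $A\cup Q\subset gA$. In particular $g$ has infinite
order.

Let $C=\overline X\setminus A$, which is also compact and connected. The
sequences $g^mC$ and $g^{-m}(A\cup Q)$ decrease. Given $x\in X$, join it to
$Q$ by a path. For large $m$ the path misses $g^{\pm m}Q$, so $x$ belongs to
neither $g^mC$ nor $g^{-m}(A\cup Q)$. The intersection of each sequence is
therefore a connected set of ends, that is, a single end:
\[
\bigcap_{m\ge0}g^mC=\{e^+\},\qquad \bigcap_{m\ge0}g^{-m}(A\cup Q)=\{e\}.
\]
Here $e^+\notin A\cup Q$. It follows that $g^m\xi\to e^+$ for every
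$\xi\in\overline X\setminus\{e\}$, and $g^{-m}\xi\to e$ for every $\xi\ne e^+$.
So a nonzero power of $g$ fixes only $e$ and $e^+$.

It remains to bound the index. Let $\alpha$ be a path from a point $x$ to
$gx$, and let $\lambda=\bigcup_{m\in\Z} g^m\alpha$. This is a connected set
with $e$ and $e^+$ in its closure. The set
$F=\{f\in\Gamma:fQ\cap\alpha\ne\emptyset\}$ is finite.

Let $\gamma\in\Gamma_e$. For large $m$, the open set $\gamma g^{-m}A$ contains
$e$ but not $x$. So $\lambda$ meets $\gamma g^{-m}Q$, and
$g^j\gamma g^{-m}\in F$ for some $j$. Two values of $m$ give the same element
of $F$. Hence $\gamma$ conjugates a nonzero power of $g$ to another, and so
$\gamma e^+=e^+$. Now $\gamma Q$ separates $e$ from $e^+$, so it meets
$\lambda$. Thus $\gamma\in\langle g\rangle F$.
\end{proof}

Move the origin of $V$ to the fixed point of $g$, and write
$\Omega=\Omega(e)$.

\begin{lemma}\label{proper}
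The set $\dev(\Omega)$ misses $0$, and $\dev\colon\Omega\to V\setminus\{0\}$
is proper.
\end{lemma}
\begin{proof}
Suppose $x\in\Omega$ lies over $0$. By Corollary~\ref{finite}, $x$ is in the
closure of a half-space $H$ with end $e$. For large $m$, the half-space $g^mH$
has points outside $A\cup Q$, near $g^mx$. It also has points in $A$, near
$e$. So it meets $Q$.

By Corollary~\ref{finite} again, $g^mH$ and $g^{m'}H$ share a point $b$ for
some $m\ne m'$. The half-open segment from $\dev b$ towards $0$ has the same
lift in both. By (L3) this lift converges to $g^mx$ and also to $g^{m'}x$,
which is absurd.

By Corollary~\ref{finite} and Lemma~\ref{cyclic}, we have
$\Omega=\bigcup_{m\in\Z}g^m\Phi$ with $\Phi$ compact. Since
$0\notin\dev\Phi$ and $g$ is a contraction, only finitely many of the sets
$g^m\dev\Phi$ meet a given compact subset of $V\setminus\{0\}$.
\end{proof}

\begin{lemma}\label{hopf}
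If $V\setminus\{0\}$ has a lift, then $M$ is a Hopf manifold.
\end{lemma}
\begin{proof}
The lift is open and closed in $X\setminus\dev^{-1}(0)$. This set is connected
because $\dev^{-1}(0)$ is discrete, so it equals the lift. By (L1) at most one
point lies over $0$. If there were one, $X$ would be homeomorphic to $V$,
which has one end. So $\dev$ is a diffeomorphism onto $V\setminus\{0\}$, which
is simply connected.
\end{proof}

For the rest of the proof, assume that $M$ is not a Hopf manifold. For a
nonzero linear functional $f$, let $T_f=\{f\le0\}\setminus\{0\}$. Call a lift
of $T_f$ \emph{admissible} if the half-space it contains over $\{f<0\}$ has
end $e$.

\begin{lemma}\label{half}
After $g$ is replaced by a positive power, there is a functional $z$ with
$z\circ g=cz$, $0<c<1$, such that $T_z$ has a $g$-invariant admissible lift.
\end{lemma}
\begin{proof}
By Lemma~\ref{proper} and (L3), a half-space over $\{f<0\}$ with end $e$
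extends to an admissible lift of $T_f$. We also need the following limiting
statement.

\smallskip\noindent
$(*)$ \emph{Let $H_k$ be half-spaces with end $e$ over
$\{\langle v,\nu_k\rangle>d_k\}$, where the unit vectors $\nu_k$ converge to
$\nu$ and $d_k\to0$. Then some half-space over $\{\langle v,\nu\rangle>0\}$
meets infinitely many $H_k$, and so has end $e$.}
\smallskip

To see this, choose $c_k\in H_k$ so that $\dev c_k$ converges to a unit vector
orthogonal to $\nu$. By Lemma~\ref{proper} a subsequence of the $c_k$
converges, and Lemma~\ref{limit} applies.

Let $H$ be any half-space with end $e$. The images of the $g^mH$ miss $0$ and
come arbitrarily close to it as $m\to\infty$. So $(*)$ applies to a
subsequence, and admissible lifts exist.

Since $n\ge3$, any two of the sets $T_f$ have connected intersection, and any
three have a common point. By (L1), two admissible lifts that meet agree
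wherever both are defined. It follows that meeting is an equivalence relation
on admissible lifts.

The $g$-translates of an admissible lift contain half-spaces that all meet the
compact set $\Omega\cap\{|\dev|=1\}$. So two of the translates meet, by
Corollary~\ref{finite}. After replacing $g$ by a power, we obtain a
$g$-invariant equivalence class $\mathcal C$.

Let $S$ be the set of $f$ for which $T_f$ has a lift in $\mathcal C$. It is
invariant under positive scaling and under $f\mapsto f\circ g$. By $(*)$ it is
closed in $V^*\setminus\{0\}$. If $f,f'\in S$, then their lifts combine to a
lift of $T_f\cup T_{f'}$. So $f+f'\ne0$, by Lemma~\ref{hopf}. The union
contains $T_{f+f'}$, and the resulting lift of $T_{f+f'}$ belongs to
$\mathcal C$ by Lemma~\ref{meet}.

Thus $S\cup\{0\}$ is a closed convex cone containing no line. Brouwer's
theorem, applied to its set of rays, gives $z\in S$ with $z\circ g=cz$ and
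$c>0$. Since $g$ is a contraction, $c<1$. Finally, $T_z$ has only one lift in
$\mathcal C$, so this lift is invariant.
\end{proof}

This proves part (1) of the Real Theorem. From now on assume $n\ge4$. Let $s$
be the lift of $T=T_z$ just found. Normalize $z$ to have norm $1$, and write
$v=(u,t)$, where $t=z(v)$ and $u$ is the orthogonal projection of $v$ to
$\ker z$.

\begin{lemma}\label{nbhd}
The lift $s$ extends to an open set $U\supset T$ such that
$\{z\le b\}\setminus U$ is compact for every $b$.
\end{lemma}
\begin{proof}
The developing map induces a local homeomorphism
\[
\big(X\setminus\dev^{-1}(0)\big)/\langle g\rangle\longrightarrow
\big(V\setminus\{0\}\big)/\langle g\rangle .
\]
It is injective on the compact set $s(T)/\langle g\rangle$, and hence on an
open neighbourhood of that set. Since $\langle g\rangle$ acts freely on
$V\setminus\{0\}$, the map $\dev$ is injective on the preimage of this
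neighbourhood in $X$. Let $U$ be its image in $V$. Then
\[
V\setminus U=\{0\}\cup\bigcup_{m\in\Z}g^mI_0
\]
for some compact $I_0\subset\{z>0\}$. As $m\to+\infty$ the sets $g^mI_0$
converge to $0$. As $m\to-\infty$ the minimum of $z$ on them tends to
infinity.
\end{proof}

So for each $b>0$ there is $R_b$ such that $s$ is defined on
$\{t\le b,\ |u|\ge R_b\}$. For $R\ge R_b$ the sets $s\{t\le b,\ |u|\ge R\}$
are connected, and they escape as $R\to\infty$. They contain tails of a
horizontal ray in $s\{t<0\}$, so they converge to $e$.

For $t>0$, let $R(t)$ be the infimum of the numbers $R\ge0$ such that
$\{(u,t):|u|>R\}$ has a lift agreeing with $s$ for large $|u|$. By (L1) these
lifts define a single map $u\mapsto s_t(u)$ on $\{|u|>R(t)\}$. Call $t$
\emph{full} if $s_t$ extends to a lift of the whole hyperplane $z=t$, and in
that case let $s_t$ denote the extension. Put
\[
O=\{(u,t):\ t>0,\ \text{and $t$ is full or }|u|>R(t)\},\qquad
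s'(u,t)=s_t(u).
\]

\begin{lemma}\label{open}
The set $O$ is open and $s'$ is a lift of $O$. The full numbers form an open
proper subset of $(0,\infty)$.
\end{lemma}
\begin{proof}
Fix $0<t<b$. Let $K$ be an annulus $\{R\le|u|\le R'\}$ with $R(t)<R<R'$ and
$R'\ge R_b$. If $t$ is full, take instead a disc $\{|u|\le R'\}$. By (L2),
$s_t|K$ extends to a lift of $K\times(t-\varepsilon,t+\varepsilon)$ for some
$\varepsilon>0$ with $t+\varepsilon<b$. By (L1) the extension agrees with $s$
where $|u|=R'$. So it coincides with $s_{t'}$ on each nearby level $t'$. This
proves the assertions of openness and continuity.

Suppose every $t>0$ is full, so that $s'$ is a lift of $\{z>0\}$. Any point
$(u,0)\ne0$ is joined to the region $|u|>R_1$ by a segment in
$\ker z\setminus\{0\}$. This segment has a convex neighbourhood in $U$, and
$s=s'$ on the part of the neighbourhood where $z>0$, by (L1). So $s|T$ and
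$s'$ form a lift of $V\setminus\{0\}$, contrary to Lemma~\ref{hopf}.
\end{proof}

Choose an open interval $J\subset(0,\infty)$ containing a number that is not
full, and so short that the intervals $c^mJ$ are pairwise disjoint. Let
\[
W=s'\big(O\cap\{z\in J\}\big).
\]

\begin{lemma}\label{volume}
The Riemannian volume of $W$ is finite.
\end{lemma}
\begin{proof}
The exterior of a closed ball in a hyperplane is a union of open halves of
that hyperplane. So each point of $W$ lies in a half-hyperplane contained in a
single level of $W$. This half-hyperplane agrees with $s$ for large $|u|$, so
its end is $e$.

Suppose $y$ and $\gamma y$ both lie in $W$. Then $\gamma y$ lies in a
half-hyperplane with end $e$, and also in one with end $\gamma e$. By
Lemma~\ref{meet}, $\gamma\in\Gamma_e$. By the choice of $J$, each
$\langle g\rangle$-orbit meets $W$ at most once. So the local isometry
$W\to M$ is at most $N$-to-one, where $N=[\Gamma_e:\langle g\rangle]$.
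\end{proof}

Let $\Delta_0(y)=\Delta(y)\cap\ker z$, and let $h(y)$ be the maximum of $z$ on
$\Delta(y)$. These record the horizontal section and the height of the
ellipsoid.

\begin{lemma}\label{thin}
If $t$ is not full, there is an escaping sequence $y_k=s_t(u_k)$ such that the
sets $E(y_k)$ are pairwise disjoint and the diameter of $\Delta_0(y_k)$ tends
to $0$. Moreover, if
\[
\Sigma_k=\{w\in\Delta_0(y_k):\langle w,u_k\rangle\ge0\},
\]
then $s_t$ is defined on $u_k+\Sigma_k$ and maps it into $E(y_k)$.
\end{lemma}
\begin{proof}
Suppose $s_t\{R(t)<|u|\le R(t)+1\}$ is relatively compact. By (L3), $s_t$
extends over $|u|=R(t)$, and by (L2) it extends a little further. If $R(t)>0$
this contradicts the definition of $R(t)$. If $R(t)=0$ it makes $t$ full.

So this set contains an escaping sequence $y_k=s_t(u_k)$, and necessarily
$|u_k|\to R(t)$. Pass to a subsequence to make the $E(y_k)$ disjoint. For
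$w\in\Sigma_k$ we have
\[
|u_k+w|^2\ge|u_k|^2+|w|^2>R(t)^2 .
\]
Together with (L1), this proves the last assertion.

Given $R>R(t)$, the sphere $s_t\{|u|=R\}$ is compact, so $E(y_k)$ eventually
misses it. For large $k$ the connected set $u_k+\Sigma_k$ therefore lies in
$\{|u|<R\}$, and $|w|^2\le R^2-R(t)^2$ for $w\in\Sigma_k$. Now let $R$
decrease to $R(t)$.
\end{proof}

\begin{lemma}\label{tall}
For some $t\in J$ that is not full, the sequence of Lemma~\ref{thin} satisfies
$h(y_k)\to\infty$.
\end{lemma}
\begin{proof}
Let $\mu(y)$ be the Lebesgue volume of $\Delta(y)$. Since $\Delta(y)$ is the
developed unit ball of the metric, the Riemannian volume element is a constant
multiple of $du\,dt/\mu$. By invariance and cocompactness, the ratio
$\mu(y')/\mu(y)$ is bounded for $y'\in E(y)$. Also, $\mu(y)$ is a constant
multiple of $h(y)\operatorname{vol}_{n-1}\Delta_0(y)$.

\smallskip\noindent
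\textbf{Case 1.} \emph{The numbers in $J$ that are not full form a set of
positive measure.}

By Lemma~\ref{volume} and Fubini's theorem, one such $t$ satisfies
\[
\int_{|u|>R(t)}\frac{du}{\mu(s_t(u))}<\infty .
\]
The sets $u_k+\Sigma_k$ are disjoint, because their lifts are. Each
contributes to the integral at least a fixed positive multiple of
$\operatorname{vol}_{n-1}(\Sigma_k)/\mu(y_k)$, and this ratio is a constant
times $1/h(y_k)$. Hence $\sum_k 1/h(y_k)<\infty$.

\smallskip\noindent
\textbf{Case 2.} \emph{They form a set of measure zero.}

This set is nonempty and closed in $J$. So it contains an endpoint $t$ of an
open interval $J'\subset J$ of full numbers. Let $\ell$ be the length of $J'$,
and let
\[
G_k=\dev E(y_k)\cap\{z\in J'\}\subset O .
\]
This is a convex set with $\dev y_k$ in its closure. The lifts $s'$ and
$E(y_k)$ agree near $\dev y_k$, so they agree on $G_k$. Thus the sets
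$s'(G_k)\subset W\cap E(y_k)$ are disjoint.

The set $G_k$ is the part of an ellipsoid between a central hyperplane and a
parallel hyperplane at distance $\ell$. So the fraction of the ellipsoid that
it occupies is at least a fixed positive multiple of $\min\{1,\ell/h(y_k)\}$.
By Lemma~\ref{volume}, $\sum_k\min\{1,\ell/h(y_k)\}<\infty$.

\smallskip
In both cases $h(y_k)\to\infty$.
\end{proof}

Take the sequence of Lemma~\ref{tall}, and write $y_k=\gamma_kx_k$ with $x_k$
in a compact set. The longest semi-axis of $\Delta(y_k)$ is at least $h(y_k)$.
The plane spanned by the two longest axes contains a line in $\ker z$, so the
second semi-axis is at most half the diameter of $\Delta_0(y_k)$. Therefore
\[
\sigma_1(\gamma_k)\to\infty,\qquad \sigma_2(\gamma_k)\to0 .
\]
This proves part (2) of the Real Theorem.

A complex linear map, regarded as a real one, has each singular value with
even multiplicity. So for a complex affine manifold
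$\sigma_1(\gamma)=\sigma_2(\gamma)$ for all $\gamma$, and no such sequence
exists. The Main Theorem follows.\qed

\medskip
In the injective case described in the introduction, the end containing
$\infty$ is fixed by all of $\Gamma$. In general its role is played by the end
$e$ of a half-space, which $\Gamma$ might a priori move. Lemma~\ref{meet} says
that a deck transformation moving $e$ must move $W$ entirely off itself. The
rest of the argument shows that, for complex holonomy, $M$ has no room for all
these disjoint translates unless every leaf closes up.

\end{document}
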